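\documentclass{amsart}
\usepackage{amssymb, amsmath, amscd}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}

\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon}
\newcommand{\smin}{\smallsetminus}
\newcommand{\id}{\textup{id}}
\newcommand{\Fr}{\textup{Fr}}
\newcommand{\Str}{\textup{Str}}
\newcommand{\red}{\textup{rd}}
\newcommand{\Wh}{\textup{Wh}}
\newcommand{\TOP}{\textup{TOP}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\homeo}{\mathscr{H}\textit{om}}
\newcommand{\Homeo}{\textup{\textsf{Hom}}}
\newcommand{\bb}{\,;\,b}
\newcommand{\cc}{\,;\,c}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
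\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sS}{\mathcal S}

\begin{document}
\title[Controlled homeomorphism groups made discrete]{Bounded and controlled homeomorphism groups made discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed topological manifold $M$, the controlled homeomorphisms of $M\times\RR^i$ are the homeomorphisms of the join $M*S^{i-1}$ which fix $S^{i-1}$ pointwise. We show that the homology of the classifying space of this group, with any local coefficients, does not change when the group is made discrete. The same holds for bounded homeomorphisms. This answers a question of Weiss and Williams and gives a Mather--Thurston theorem for block bundles.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{sec-intro}
Let $M$ be a closed topological manifold. A homeomorphism of $M\times\RR^i$ is \emph{bounded} if it changes the $\RR^i$-coordinate by a bounded amount. It is \emph{controlled} if it extends, by the identity of $S^{i-1}$, to a homeomorphism of the join $M*S^{i-1}$. We write $\homeo(M\times\RR^i\bb)$ and $\homeo(M\times\RR^i\cc)$ for the simplicial groups of such homeomorphisms, and replace $\homeo$ by $\Homeo$ to denote the underlying discrete groups. As $i$ grows, the simplicial groups lead from the homeomorphisms of $M$ towards its block homeomorphisms, and each step is measured by an $h$-cobordism space \cite{AH}, \cite{WW1}. Weiss and Williams \cite{WW3} obtain their description of the structure space $\sS(M)$ in terms of $L$-theory and algebraic $K$-theory by descending these steps.

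\medskip
We prove that the inclusions
\begin{align}
B\Homeo(M\times\RR^i\bb) &\lra B\homeo(M\times\RR^i\bb), \label{eqn-bounded} \\
B\Homeo(M\times\RR^i\cc) &\lra B\homeo(M\times\RR^i\cc) \label{eqn-controlled}
\end{align}
are \emph{acyclic}: their homotopy fibers have the integral homology of a point. Equivalently, they induce isomorphisms in homology for all local coefficient systems on the target. There is no condition on $i$, on the dimension of $M$ or on its fundamental group. The formal statements are theorems~\ref{thm-bounded} and~\ref{thm-controlled}.

Whether (\ref{eqn-controlled}) is a homology equivalence is left open in \cite[appendices A and B]{WW3}. The question arises because the excisive signature of a manifold is visibly natural for individual homeomorphisms, but not for continuous families of them. Weiss and Williams get around it by letting the sphere $S^{i-1}$ move and correcting with a Borel construction. By corollary~\ref{cor-structure} the correction is unnecessary.

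\medskip
Two further consequences concern the extreme cases. When $M$ is a point, we find that the discrete group of homeomorphisms of $\RR^i$ at bounded distance from the identity is acyclic. In the limit $i\to\infty$, for simply connected $M$ of dimension at least $5$, we obtain an acyclic map
\[ B\Big(\bigcup_{i\ge0}\Homeo(M\times\RR^i\bb)\Big) \lra B\widetilde{\TOP}(M). \]
So the classifying space for block bundles with fiber $M$, the space which surgery theory analyzes, is a plus construction on an explicit discrete group of homeomorphisms. See corollaries~\ref{cor-point} and~\ref{cor-block}.

\medskip
The case $i=0$ is the theorem of Mather and Thurston \cite{Mather}, \cite{Thurston}, \cite{McDuff}, and we use it. Segal \cite{Segal} and McDuff \cite{McDuff} extended it to the full homeomorphism group of the interior of a compact manifold. This covers (\ref{eqn-controlled}) for $i=1$, where control only means that the two ends are preserved. Weiss and Williams \cite[appendix A]{WW3} extended it to stratified spaces, with homeomorphisms that are free to move each stratum. Their argument uses Mather's infinite repetition along the strata, which is not available when a stratum is fixed pointwise.

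More recently Fournier-Facio, Monod and Nariman \cite{FMN} showed that the group of homeomorphisms of $D^i$ fixing the boundary pointwise, which is our controlled group for $M$ a point, has vanishing real bounded cohomology in positive degrees. Pointwise boundary conditions are also discussed in \cite[\S2]{Nariman}, and we claim no priority for this special case.

\medskip
The limits of the result should be stated. It does not improve the connectivity estimate in the main theorem of \cite{WW3}. It also says nothing about manifolds over $\RR^i$ which are not products, and therefore nothing about the components of controlled structure spaces which \cite{WW3} leaves aside as non-reducible.

\section{Outline of proof} \label{sec-outline}
We treat the bounded case first, by induction on $i$. The controlled case follows by a radial change of coordinates. For the sake of the induction we allow $M$ to be noncompact, and ask for compact support in the direction of $M$.

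Let $G=\homeo(M\times\RR^i\bb)$. Using the last coordinate of $\RR^i$, define normal subgroups $G^+$ and $G^-$ consisting of the elements whose support is bounded below, respectively above. Their intersection $A$ is the bounded homeomorphism group of $(M\times\RR)\times\RR^{i-1}$, to which the inductive hypothesis applies. The induction step has three parts:
\begin{itemize}
\item[(i)] in each simplicial degree, $G^+$ and $G^-$ are acyclic discrete groups (section~\ref{sec-half});
\item[(ii)] the product $G^+G^-$ is the identity component of $G$ (section~\ref{sec-wrap});
\item[(iii)] a comparison of spectral sequences carries the theorem from $A$ to $G^+/A$, and from there to $G^+G^-$ (section~\ref{sec-proofs}).
\end{itemize}
This is the pattern of the deloopings of Anderson--Hsiang \cite{AH} and Pedersen--Weibel \cite{PW}. Most of the work is in (i). One cannot simply repeat an element of $G^+$ infinitely often, since its translates have overlapping supports and their displacements add up. Instead we cut the half-space into slabs and repeat the slabs. Compressing a slab costs nothing in the other $i-1$ directions, which is why bounds survive.

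\medskip
We use two results from the topology of manifolds. Manifolds are second countable and have no boundary.

\begin{thm}[{\cite{Mather}, \cite{Thurston}, \cite[\S2]{McDuff}}] \label{thm-MT}
Let $X$ be a topological manifold. Let $H$ be the simplicial group whose $n$-simplices are the compactly supported homeomorphisms of $\Delta^n\times X$ over $\Delta^n$. Then $BH_0\to BH$ is acyclic.
\end{thm}

\begin{thm}[{Isotopy extension; \cite{EK}, \cite[6.5]{Siebenmann}}] \label{thm-IET}
Let $X$ be a topological manifold and $C\subset U\subset X$, with $C$ compact and $U$ open. Let $e_t\co U\to X$, for $t\in\Delta^n$, be a continuous family of open embeddings, equal to the inclusion at a vertex $t_0$. Then there is a continuous family of homeomorphisms $h_t$ of $X$ with $h_{t_0}=\id$ and $h_t=e_t$ on $C$.
\end{thm}

\section{Bounded homeomorphisms and vertical compression} \label{sec-compress}

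\begin{defn} \label{defn-bounded}
Let $M$ be a topological manifold, not necessarily compact. An $n$-simplex of $\homeo(M\times\RR^i\bb)$ is a homeomorphism $g$ of $\Delta^n\times M\times\RR^i$ over $\Delta^n$ such that
\begin{itemize}
\item[(i)] $g$ is the identity outside $\Delta^n\times K\times\RR^i$ for some compact $K\subset M$;
\item[(ii)] the number $|g|=\sup_z\|q(gz)-q(z)\|_\infty$ is finite, where $q$ is the projection to $\RR^i$.
\end{itemize}
In the situation of (i) we say that $g$ \emph{lives over} $K$.
\end{defn}

Note that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$.

\begin{notn} \label{notn-height}
Fix $M$ and $i\ge1$, and put $G=\homeo(M\times\RR^i\bb)$. Fix a simplicial degree $n$. The \emph{height} of a point of $\Delta^n\times M\times\RR^i$ is its last coordinate $x_i$. The \emph{horizontal size} of $g\in G_n$ is defined like $|g|$, using only the other $i-1$ coordinates. For $J\subset\RR$, we say that $g$ is \emph{supported in} $J$ if it fixes every point whose height is not in $J$.

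Let $G^+_n$ consist of the elements supported in $[a,\infty)$ for some $a$, and $G_n^-$ of those supported in $(-\infty,a]$ for some $a$. By boundedness, $G^+$ and $G^-$ are normal simplicial subgroups of $G$. Put
\[ F=G^+G^-,\qquad A=G^+\cap G^-=\homeo((M\times\RR)\times\RR^{i-1}\bb). \]
\end{notn}

An increasing homeomorphism $\varphi$ of $\RR$ acts on $\Delta^n\times M\times\RR^i$ by changing the height. We call such homeomorphisms \emph{vertical}. Conjugation by $\varphi$ preserves horizontal sizes and the property of living over $K$. If $M$ is not compact then $\varphi$ violates condition (i) of definition~\ref{defn-bounded}, unless it is the identity. To remedy this, choose a compactly supported $\chi\co M\to[0,1]$ equal to $1$ on $K$. Let $\varphi^\chi$ be the homeomorphism which, over $m\in M$, changes the height by
\begin{equation} \label{eqn-damped}
x\mapsto (1-\chi(m))\,x+\chi(m)\,\varphi(x).
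\end{equation}
If $\varphi-\id$ is a bounded function, then $\varphi^\chi\in G_n$. Conjugation by $\varphi^\chi$ and conjugation by $\varphi$ agree on elements living over $K$.

We often form infinite products. Suppose that elements $g_k\in G_n$ are supported in a locally finite family of disjoint compact intervals, that they live over a common compact set, and that the $|g_k|$ are bounded. Then $\prod_k g_k$ is an element of $G_n$.

\begin{lem} \label{lem-split}
Suppose that $g\in G_n$ is the identity at all heights near $s$. Then $g$ preserves the set of points of height $<s$ and the set of points of height $>s$. Hence it is the product of an element supported in $(-\infty,s)$ and an element supported in $(s,\infty)$.
\end{lem}

\begin{proof}
Let $z$ have height different from $s$. Consider the vertical segment from $z$ to height $s$, with the endpoint at height $s$ omitted. Its image under $g$ is connected and avoids height $s$. The image also contains points of the segment itself. So it lies on the same side as $z$.
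\end{proof}

\begin{lem} \label{lem-compress}
Let $v\in G_n$ with $|v|\le c$, where $c>0$. Suppose that $u\in G_n^+$ agrees with $v$ at heights $\ge s$. Then there is a vertical $\varphi$ such that $u'=\varphi u\varphi^{-1}$ is supported in $[s,\infty)$, agrees with $v$ at heights $\ge s+2c$, and changes heights by at most $3c$. In particular $u'\in G_n^+$.
\end{lem}

\begin{proof}
Choose $a\le s$ such that $u$ is supported in $[a,\infty)$. Choose $\varphi$ with $\varphi(a)=s$ and $\varphi(x)=x$ for $x\ge s+c$. Then $u'$ is supported in $[s,\infty)$. If $z$ has height $\ge s+2c$, then $\varphi$ fixes both $z$ and $u(z)=v(z)$, so $u'(z)=v(z)$. The images of these points include all points of height $\ge s+3c$. Therefore $u'$ takes heights in $[s,s+2c)$ to heights in $[s,s+3c)$.
\end{proof}

\begin{cor} \label{cor-cutoff}
Let $g\in G_n^+$ live over $K$, with $|g|\le c$ and $c>0$. For every interval $[a,b]$ there is $g'\in A_n$ which agrees with $g$ at heights in $[a,b]$, is supported in $[a-2c,b+4c]$, lives over $K$, and has $|g'|\le 6c$.
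\end{cor}

\begin{proof}
Apply lemma~\ref{lem-compress} with $u=v=g$, once for $s=a-2c$ and once for $s=b+2c$. Call the results $g_1$ and $g_2$, and put $g'=g_2^{-1}g_1$. We have $|g_1|,|g_2|\le3c$. At heights $<a-2c$ both are the identity, and at heights $\ge b+4c$ both agree with $g$. If $z$ has height in $[a,b]$, then $g_1(z)=g(z)$ has height $\le b+c$ and is fixed by $g_2$.
\end{proof}

By symmetry, everything in this section remains valid when $\pm x_j$ is used as the height, for any $j\le i$.

\section{The homology of a half-space group} \label{sec-half}

\begin{thm} \label{thm-half}
For every $n\ge0$, the discrete groups $G^+_n$ and $G_n^-$ are acyclic.
\end{thm}

The analogous statement for a half-open cylinder with compact cross-section, without bounds, goes back to Segal \cite[\S3]{Segal}; see also \cite{McDuff}. The plan of cutting along a sequence of levels and then repeating the pieces comes from there. Our contraction in lemma~\ref{lem-resolve} is a version of the $\mathbf W$ property of \cite[\S2]{FMN}. The use of a Hopf algebra structure in an infinite repetition argument is familiar from algebraic $K$-theory \cite{Wagoner}.

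\medskip
Let $P\subset G_n^+$ consist of the elements supported in $[\varepsilon,\infty)$ for some $\varepsilon>0$. The group $G_n^+$ is an increasing union of translates of $P$, and $G_n^-\cong G_n^+$. So it suffices to show that $P$ is acyclic.

\begin{defn} \label{defn-cuts}
Let $\sI$ be the set of infinite sets $S=\{s_1<s_2<\cdots\}$ of positive integers for which the gaps $s_{j+1}-s_j$ are bounded. Make it into a category with one morphism $S\to T$ whenever $S\supset T$. We define two functors from $\sI$ to groups.
\begin{itemize}
\item $P_S$ consists of the elements of $P$ which are the identity at all heights in some neighborhood of $S\subset\RR$. For $S\supset T$ we have the inclusion $P_S\to P_T$.
\item $R_S$ consists of the families $(f_s)_{s\in S}$ in $A_n$ where $f_s$ is supported in a compact subset of $(0,s)$, the $f_s$ live over a common compact set, and their horizontal sizes are bounded. For $S\supset T$ we have the projection $R_S\to R_T$.
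\end{itemize}
For $g\in P_S$ and $s\in S$, let $\tau(g)_s$ agree with $g$ below height $s$ and with the identity above. By lemma~\ref{lem-split} this defines a homomorphism $\tau\co P_S\to R_S$. It is natural in $S$.
\end{defn}

\begin{lem} \label{lem-thin}
Given $S_1,\dots,S_r\in\sI$ and $d>0$, there are pairwise disjoint $T_a\subset S_a$ in $\sI$ such that distinct elements of $\{0\}\cup T_1\cup\dots\cup T_r$ differ by more than $d$.
\end{lem}

\begin{proof}
Starting from $0$, select elements from $S_1,\dots,S_r,S_1,\dots$ in turn. Each time, take the least element exceeding the previous choice by more than $d$. The steps are bounded because each $S_a$ has bounded gaps.
\end{proof}

\begin{lem} \label{lem-resolve}
The map $\hocolim_{S\in\sI}BP_S\to BP$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Its homotopy fiber is $\hocolim_S P/P_S$. This is the nerve of the poset $\sC$ of pairs $(S,gP_S)$, where $(T,hP_T)\le(S,gP_S)$ means that $T\subset S$ and that $g$ and $h$ agree at all heights near $T$. We show that the inclusion of any nonempty finite subposet
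\[ \{\,y_a=(S_a,g_aP_{S_a})\mid a=1,\dots,r\,\}\subset\sC \]
is nullhomotopic.

Choose $c\ge1$ with $|g_a|\le c$ for all $a$. Choose $T_a\subset S_a$ as in lemma~\ref{lem-thin}, with $d=10c$, and let $T$ be their union. For $s\in T_a$, corollary~\ref{cor-cutoff} gives an element which agrees with $g_a$ at heights in $[s-1,s+1]$ and is supported in $[s-5c,s+5c]$. These elements live over a common compact set and satisfy $|\cdot|\le6c$. Their product over all $s\in T$ is an element $k\in P$ which agrees with $g_a$ near $T_a$, for every $a$.

Let $U_a$ be the union of the $T_b$ with $y_b\le y_a$. If $y_b\le y_a$, then $T_b\subset S_b\subset S_a$ and $g_a=g_b=k$ near $T_b$. Therefore
\[ y_a\ \ge\ (U_a,kP_{U_a})\ \le\ (T,kP_T). \]
The middle term is an order-preserving function of $y_a$, and the last is constant. This gives the nullhomotopy.
\end{proof}

\begin{lem} \label{lem-join}
The space $\hocolim_{S\in\sI}BR_S$ is contractible.
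\end{lem}

\begin{proof}
It suffices to contract, inside this space, the homotopy colimit over any finite full subcategory $\{S_1,\dots,S_r\}$. By lemma~\ref{lem-thin} there are pairwise disjoint $T_0,T_1,\dots,T_r$ in $\sI$ with $T_a\subset S_a$ for $a\ge1$. Let $U_a$ be the union of the $T_b$ with $b\ge1$ and $S_b\subset S_a$. The morphisms $S_a\to U_a$ form a natural transformation. It deforms the homotopy colimit over $\{S_1,\dots,S_r\}$ into the homotopy colimit over the nonempty unions of $T_1,\dots,T_r$.

The functor $R$ takes finite disjoint unions to products. So the latter homotopy colimit is the join $BR_{T_1}*\dots*BR_{T_r}$. It contracts in $BR_{T_0}*BR_{T_1}*\dots*BR_{T_r}$, which is the homotopy colimit over the nonempty unions of $T_0,\dots,T_r$.
\end{proof}

\begin{lem} \label{lem-shear}
For every $S\in\sI$, the homomorphism $\tau\co P_S\to R_S$ induces an isomorphism in integral homology.
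\end{lem}

\begin{proof}
Let $\Pi$ be the group of sequences $f=(f_1,f_2,\dots)$ in $A_n$ where each $f_j$ is supported in a compact subset of $(0,1)$, the $f_j$ live over a common compact set, and their horizontal sizes are bounded. Put $s_0=0$. Rescaling the intervals $(0,s_j)$ affinely identifies $R_S$ with $\Pi$. Rescaling the intervals $(s_{j-1},s_j)$ identifies $P_S$ with $\Pi$; this uses lemma~\ref{lem-split} and the bound on the gaps of $S$. So we can regard $\tau$ as an endomorphism of $\Pi$.

\emph{Stacking.} Let $e_1,\dots,e_k\in A_n$ be supported in compact subsets of $(0,1)$. Choose disjoint open subintervals $J_1<\dots<J_k$ of $(0,1)$. Write $[e_1,\dots,e_k]$ for the product of the conjugates of the $e_l$ by the increasing affine maps $(0,1)\to J_l$. Its horizontal size is the maximum of those of the $e_l$. Consequently we obtain a homomorphism $\Pi^r\to\Pi$ by prescribing, for each $j$, a finite list of coordinates of the $r$ arguments, together with intervals in which to stack them.

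We claim that the induced map in homology depends only on the lists. Let $\theta$ and $\theta'$ have the same lists, and let $\Lambda\subset\Pi^r$ be a finitely generated subgroup. All coordinates of all elements of $\Lambda$ live over one compact $K$. For each coordinate there is a compact subinterval of $(0,1)$ which supports that coordinate of every element of $\Lambda$. The $j$-th list involves finitely many of these compact intervals. So there is a vertical $\varphi_j$, supported in a compact subset of $(0,1)$, which carries their positions for $\theta$ affinely to their positions for $\theta'$. With $\chi$ as in (\ref{eqn-damped}), the sequence $(\varphi_j^\chi)_{j\ge1}$ belongs to $\Pi$, since all its terms have horizontal size $0$. It conjugates $\theta|\Lambda$ to $\theta'|\Lambda$. Every homology class of $\Pi^r$ comes from some $\Lambda$, and the claim follows.

\emph{The Hopf algebra.} It is enough to prove the lemma with coefficients in an arbitrary field. Let $H$ be the homology of $\Pi$ with such coefficients, a connected cocommutative graded coalgebra. Consider the stacking homomorphisms
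\[ \mu(f,f')_j=[f_j,f'_j],\qquad \sigma(f)_j=f_{j-1},\qquad \tau(f)_j=[f_1,\dots,f_j], \]
where $f_0=\id$. With suitable intervals, the third is the map in the lemma. By the claim, $\mu_*$ is an associative and unital product. So $H$ is a Hopf algebra. The coalgebra maps $H\to H$ form a group under convolution $*$, the inverse of $a$ being $\iota a$ where $\iota$ is the antipode. The claim also gives
\begin{equation} \label{eqn-relations}
\tau_*=(\sigma_*\tau_*)*\id,\qquad \sigma_*\tau_*=\tau_*\sigma_*\,.
\end{equation}

Let $\delta$ be the coalgebra map $(\iota\sigma_*)*\id$. Then
\[ \delta\tau_*=(\iota\sigma_*\tau_*)*\tau_*=(\iota\sigma_*\tau_*)*(\sigma_*\tau_*)*\id=\id. \]
It remains to see that $\delta$ is injective. If it is not, let $z$ be a nonzero homogeneous element of least degree in its kernel. Since $\delta$ is a coalgebra map and is injective in lower degrees, $z$ is primitive. Hence $0=\delta z=z-\sigma_*z$. Now (\ref{eqn-relations}) gives
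\[ z=\tau_*z-\sigma_*\tau_*z=\tau_*(z-\sigma_*z)=0, \]
a contradiction. So $\delta$ and $\tau_*$ are inverse isomorphisms.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-half}]
By lemmas~\ref{lem-resolve} and~\ref{lem-shear}, both maps in
\[ BP\longleftarrow\hocolim_{S\in\sI}BP_S\stackrel{\tau}{\lra}\hocolim_{S\in\sI}BR_S \]
induce isomorphisms in integral homology. The right-hand term is contractible by lemma~\ref{lem-join}.
\end{proof}

\section{Wrapping up and splitting} \label{sec-wrap}
Here we identify $F=G^+G^-$ with the identity component of $G$. This is a form of bounded isotopy extension; compare \cite{AH} and \cite[\S1]{WW1}. We include a proof, valid in all dimensions and with our support conditions. The symbols $G^\pm$, $F$ and $A$ keep referring to the coordinate $x_i$, but in the next two lemmas the height is another coordinate $x_j$.

\begin{lem} \label{lem-sideways}
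Let $j<i$. If $u\in G_n$ is supported in a half-space $x_j\ge a$ or $x_j\le a$, then $u\in F_n$.
\end{lem}

\begin{proof}
Let $\varphi$ be vertical for the height $x_j$, with $\varphi-\id$ bounded. Choose a continuous $\lambda\co\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Replacing $\chi(m)$ by $\chi(m)\lambda(x_i)$ in (\ref{eqn-damped}) gives an element of $G_n^+$ which agrees with $\varphi^\chi$ where $x_i\ge1$. Hence $\varphi^\chi\in F_n$. Since $F_n$ is normal,
\begin{equation} \label{eqn-congruence}
\varphi w\varphi^{-1}\equiv w \pmod{F_n}\qquad\text{for all } w\in G_n\,.
\end{equation}

By symmetry we may assume that $u$ is supported in $x_j\ge0$. Choose $c>0$ with $|u|\le c$, and put $p=10c$. Apply corollary~\ref{cor-cutoff} to $u$ and the intervals $[kp-c,kp+c]$ for $k\ge0$, and let $u'$ be the product of the results. Then $u=u'u''$, where $u''$ is the identity on those intervals and at heights $<-3c$. Each of $u'$ and $u''$ is supported in a union of intervals $J_k=J+kp$ with $k\ge0$: take $J=[-3c,5c]$ for the first and $J=[-9c,-c]$ for the second. So we may assume that $u$ itself has such a support. By lemma~\ref{lem-split}, it is then a product of elements $u_k$ supported in $J_k$.

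Choose vertical homeomorphisms $\alpha$ and $\beta$ commuting with translation by $p$, such that $\alpha$ maps $J_k$ into the open lower half of $J_{k+1}$ and $\beta$ maps $J_k$ into the open upper half of $J_k$. The intervals $\alpha^l\beta(J_k)\subset J_{k+l}$, for $k,l\ge0$, are disjoint and form a locally finite family. Put
\[ w=\prod_{k,l\ge0}\alpha^l\beta\,u_k\,\beta^{-1}\alpha^{-l}. \]
Each factor changes heights by less than $p$ and has horizontal size at most $|u|$. So $w\in G_n$. By construction $w=(\beta u\beta^{-1})(\alpha w\alpha^{-1})$. Now (\ref{eqn-congruence}) gives $w\equiv uw$, that is, $u\in F_n$.
\end{proof}

The next lemma is the belt buckle trick; compare \cite[\S1]{WW1}.

\begin{lem} \label{lem-buckle}
Let $j<i$ and $g\in G_n$. There is $\hat g\in G_n$ with $\hat g\equiv g\pmod{F_n}$ which commutes with a nonzero translation in the direction of $x_j$. If $g$ commutes with a translation in another coordinate direction, or is the identity over a vertex of $\Delta^n$, then the same is true of $\hat g$.
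\end{lem}

\begin{proof}
Choose $c\ge\max(1,|g|)$, put $p=10c$, and let $T$ be the translation by $p$ in the height $x_j$. Let $\psi$ be vertical, with $\psi(x)=x$ for $x\le0$ and $\psi(x)=x+p$ for $x\ge1$. Put
\[ v=g^{-1}TgT^{-1},\qquad u=g^{-1}\psi g\psi^{-1}. \]
Then $|v|\le2c$. The element $u$ is the identity at heights $\le-c$, and agrees with $v$ at heights $\ge s$, where $s=p+c+1$. Let $u'$ be given by lemma~\ref{lem-compress} and put $f=gu'$. Then
\[ f=g \text{ at heights } <s,\qquad f=TgT^{-1}\text{ at heights }\ge s+4c. \]
In particular $f=TfT^{-1}$ at all heights near $a+p$, where $a=s-2$. Define $\hat g$ to be $T^kfT^{-k}$ at heights in $[a+kp,a+(k+1)p]$, for $k\in\ZZ$. This is a local homeomorphism commuting with $T$.

To see that $\hat g$ is bijective, let $Y=g\{x_j\le a\}$. Then $f\{x_j\le a\}=Y$ and $f\{x_j>a+p\}$ is the complement of $TY$. Hence $Y\subset TY$, and $f$ maps $\{a<x_j\le a+p\}$ bijectively to $TY\smin Y$. Since $g$ is bounded, the sets $T^k(TY\smin Y)$ partition the whole space. So $\hat g$ is a homeomorphism, and it lies in $G_n$ because $|\hat g|\le|f|$.

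The element $\hat g^{-1}g$ is the identity at heights in $[a,a+1]$. By lemmas~\ref{lem-split} and~\ref{lem-sideways}, it belongs to $F_n$. The last assertion of the lemma holds because $f$ is a product of vertical conjugates of $g^{\pm1}$.
\end{proof}

\begin{prop} \label{prop-fragment}
If $g\in G_n$ is the identity over a vertex $t_0$ of $\Delta^n$, then $g\in F_n$.
\end{prop}

\begin{proof}
Apply lemma~\ref{lem-buckle} for $j=1,\dots,i-1$. We may then assume that $g$ commutes with a lattice of translations of $\RR^{i-1}$. Let $E$ be the quotient torus. Now $g$ descends to a family $\bar g_t$ of homeomorphisms of $X=M\times E\times\RR$, with $\bar g_{t_0}=\id$.

Suppose that $|g|\le c$ and that $g$ lives over $K$. Let $L$ be a compact neighborhood of $K$ in $M$. Put
\begin{gather*}
U_1=M\times E\times(-2,2),\qquad U_2=X\smin\big(K\times E\times[-c-2,c+2]\big), \\
D=L\times E\times[-c-3,c+3].
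\end{gather*}
Define $e_t$ to be $\bar g_t$ on $U_1$ and the identity on $U_2$. The two prescriptions agree on $U_1\cap U_2$, and $\bar g_t(U_1\smin U_2)$ misses $U_2$. So the $e_t$ are open embeddings of $U_1\cup U_2$.

Apply theorem~\ref{thm-IET} with $C=(L\times E\times[-1,1])\cup\Fr(D)$, where $\Fr$ denotes the frontier. The resulting homeomorphisms $\bar h_t$ fix $\Fr(D)$ pointwise. Since $\bar h_{t_0}=\id$ and $\Delta^n$ is connected, they preserve $D$. Redefine them to be the identity outside $D$. Then $\bar h_t=\bar g_t$ on all of $M\times E\times[-1,1]$.

Lift this family to a homeomorphism $h$ of $\Delta^n\times M\times\RR^i$ which is the identity over $t_0$. The lift commutes with the lattice and is the identity outside the preimage of the compact set $D$. So it is bounded and belongs to $A_n$. By uniqueness of path lifting, it agrees with $g$ where $|x_i|\le1$. Lemma~\ref{lem-split} now shows that $h^{-1}g\in F_n$.
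\end{proof}

\begin{cor} \label{cor-component}
The simplicial subgroup $F$ is the identity component of $G$.
\end{cor}

\begin{proof}
Let $g\in G_n$ have a vertex $g_0$ in $F_0$. View $g_0$ as a constant $n$-simplex. Then $g_0^{-1}g\in F_n$ by proposition~\ref{prop-fragment}, and so $g\in F_n$. Hence $F$ is a union of components of $G$.

Given $g\in G_0^+$, conjugate it by the translation $x_i\mapsto x_i+r$ and let $r$ run from $0$ to $\infty$. This defines a $1$-simplex of $G^+$ from $g$ to the identity. The same argument applies to $G^-$, so $F$ is connected.
\end{proof}

\section{Discrete approximations: Statements and proofs} \label{sec-proofs}

\begin{thm} \label{thm-bounded}
For every topological manifold $M$ and every $i\ge0$, the map
\[ B\Homeo(M\times\RR^i\bb)\lra B\homeo(M\times\RR^i\bb) \]
is acyclic.
\end{thm}

\begin{proof}
We use induction on $i$, for all $M$ at once. The case $i=0$ is theorem~\ref{thm-MT}. For $i\ge1$ we use notation~\ref{notn-height} and put $Q=G^+/A\cong F/G^-$. There is a map of homotopy fiber sequences
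\[
\begin{CD}
BA_0 @>>> BG_0^+ @>>> BQ_0 \\
@VVV @VVV @VVV \\
BA @>>> BG^+ @>>> BQ\,.
\end{CD}
\]
The left-hand vertical arrow is a homology isomorphism by the inductive hypothesis for $M\times\RR$. Both middle terms are acyclic by theorem~\ref{thm-half}, since $BG^+$ is the realization of $n\mapsto BG_n^+$.

In both rows the fundamental group of the base acts trivially on the homology of the fiber. In the lower row this is because $G^+$, and hence $Q$, is connected. In the upper row the action is induced by conjugation with elements $g\in G_0^+$. A finitely generated subgroup of $A_0$ is supported in some interval $[a,b]$. By corollary~\ref{cor-cutoff}, conjugation by $g$ agrees on that subgroup with conjugation by an element of $A_0$. So it acts trivially on $H_*(BA_0)$.

Under this condition, Zeeman's comparison theorem \cite{Zeeman} says that homology isomorphisms on fibers and total spaces imply a homology isomorphism on bases. Therefore $BQ_0\to BQ$ is an integral homology isomorphism.

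The maps $BF_0\to BQ_0$ and $BF\to BQ$ have homotopy fibers $BG_0^-$ and $BG^-$, which are acyclic by theorem~\ref{thm-half}. So $BF_0\to BF$ is an integral homology isomorphism as well. By corollary~\ref{cor-component}, the space $BF$ is the universal cover of $BG$, and $BF_0$ is its pullback to $BG_0$. It follows that $BG_0\to BG$ is acyclic.
\end{proof}

Now let $M$ be closed. We identify $M\times\RR^i$ with the complement of $S^{i-1}$ in $M*S^{i-1}$, so that the projection $q$ to $\RR^i$ extends to a map from $M*S^{i-1}$ to the radial compactification of $\RR^i$. The simplicial group $\homeo(M\times\RR^i\cc)$ is the singular complex of the group of homeomorphisms of $M*S^{i-1}$ fixing $S^{i-1}$ pointwise, with the compact-open topology. It contains $\homeo(M\times\RR^i\bb)$. The following radial compression is a standard device for comparing bounded and continuous control; compare \cite{AH} and \cite{ACFP}.

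\begin{lem} \label{lem-radial}
Let $\sK$ be a compact set of controlled homeomorphisms of $M\times\RR^i$. There is a controlled homeomorphism $\rho$ such that $|\rho g\rho^{-1}|\le4$ for all $g\in\sK$.
\end{lem}

\begin{proof}
We may assume that $\sK$ is closed under inversion. Let $\|\cdot\|$ be the euclidean norm. By compactness we can choose radii $0=r_0<r_1<r_2<\cdots$ tending to infinity such that, for all $g\in\sK$:
\begin{itemize}
\item[(i)] if $\|q(z)\|\le r_k$, then $\|q(gz)\|<r_{k+1}$;
\item[(ii)] if $\|q(z)\|\ge r_k$ and $k\ge1$, then $q(gz)$ is nonzero and makes an angle of at most $1/k$ with $q(z)$.
\end{itemize}
Let $\rho$ be the product of $\id_M$ with a radial homeomorphism of $\RR^i$ taking radius $r_k$ to radius $k$, for all $k$. It is controlled. By (i), applied to $g$ and $g^{-1}$, the conjugate $\rho g\rho^{-1}$ changes radii by at most $2$. At a point with radius in $[k,k+1]$ and $k\ge1$, the change of direction contributes a displacement of at most $(k+1)/k\le2$, by (ii). A point of radius at most $1$ goes to a point of radius at most $3$.
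\end{proof}

\begin{thm} \label{thm-controlled}
For every closed topological manifold $M$ and every $i\ge0$, the map
\[ B\Homeo(M\times\RR^i\cc)\lra B\homeo(M\times\RR^i\cc) \]
is acyclic.
\end{thm}

\begin{proof}
For a simplicial group $H$, the homotopy fiber of $BH_0\to BH$ is the simplicial set of cosets $H/H_0$. A simplicial subgroup $H'\subset H$ determines a simplicial subset $H'/H'_0$ of $H/H_0$.

Take $H=\homeo(M\times\RR^i\cc)$. By lemma~\ref{lem-radial}, any finitely many simplices of $H$ lie in a subgroup of the form $H'=\rho^{-1}\homeo(M\times\RR^i\bb)\rho$. For such a subgroup, $H'/H'_0$ is acyclic by theorem~\ref{thm-bounded}. So every cycle of $H/H_0$ lies in an acyclic simplicial subset, and $H/H_0$ is acyclic.
\end{proof}

\section{Structure spaces and block bundles} \label{sec-applications}

\begin{cor} \label{cor-point}
For every $i$, the discrete group of homeomorphisms of $\RR^i$ at bounded distance from the identity is acyclic. So is the discrete group of homeomorphisms of $D^i$ which fix the boundary pointwise.
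\end{cor}

\begin{proof}
Take $M$ to be a point in theorems~\ref{thm-bounded} and~\ref{thm-controlled}. Both simplicial groups are contractible by the Alexander trick. In the bounded case this is the deformation $g_s(x)=s\,g(x/s)$ for $0<s\le1$, with $g_0=\id$.
\end{proof}

Let $M$ be closed. In \cite[\S12]{WW3} the combinatorial structure space $\Str(M\times\RR^i\cc)$ is, up to homotopy equivalence, the homotopy fiber of the map from
\[ \coprod_\beta B\Homeo(N_\beta\times\RR^i\cc) \]
to the classifying space of the controlled homotopy automorphisms of $M\times\RR^i$. The $N_\beta$ are closed manifolds homotopy equivalent to $M$, one for each controlled homeomorphism type of $N_\beta\times\RR^i$. Replacing $\Homeo$ by $\homeo$ gives the reducible part $\sS^\red(M\times\RR^i\cc)$ of the controlled structure space.

\begin{cor} \label{cor-structure}
The map $\Str(M\times\RR^i\cc)\to\sS^\red(M\times\RR^i\cc)$ is acyclic. Consequently every map from $\Str(M\times\RR^i\cc)$ to an infinite loop space extends over $\sS^\red(M\times\RR^i\cc)$, uniquely up to contractible choice. This applies to the signature map to controlled $LA$-theory in \cite[\S12]{WW3}.
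\end{cor}

\begin{proof}
The map is a homotopy base change of a disjoint union of maps to which theorem~\ref{thm-controlled} applies. So its homotopy fibers are acyclic. It therefore induces an equivalence of suspension spectra, which gives the second statement.
\end{proof}

Finally let $\Homeo(M\times\RR^\infty\bb)$ be the union of the discrete groups $\Homeo(M\times\RR^i\bb)$ under $g\mapsto g\times\id_\RR$, and define $\homeo(M\times\RR^\infty\bb)$ similarly.

\begin{cor} \label{cor-block}
Let $M$ be a closed connected manifold of dimension at least $5$, with fundamental group $\pi$. Suppose that $\Wh(\pi)$, $\widetilde K_0(\ZZ\pi)$ and $K_{-j}(\ZZ\pi)$ for $j>0$ all vanish, as they do when $\pi$ is trivial. Then there is an acyclic map
\[ B\Homeo(M\times\RR^\infty\bb)\lra B\widetilde{\TOP}(M) \]
to the classifying space for block bundles with fiber $M$.
\end{cor}

\begin{proof}
A sequential union of acyclic maps is acyclic. So theorem~\ref{thm-bounded} gives an acyclic map to $B\homeo(M\times\RR^\infty\bb)$, without any hypothesis on $M$. By \cite[\S1]{WW1}, the inclusion of $\homeo(M\times\RR^\infty\bb)$ in the simplicial group of bounded block homeomorphisms of $M\times\RR^\infty$ is a homotopy equivalence. Under our hypotheses, by the same reference, so is the inclusion of $\widetilde{\TOP}(M)$ in that group.
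\end{proof}

\end{document}
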